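\documentclass{elsart}

\begin{document}
\begin{frontmatter}

\title{Contact Magnetoresistance of Three-Dimensional Semiconductors:
Exact Strong-Field Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact strong-field resistance of a homogeneous
three-dimensional semiconductor with metallic contacts. The results hold
for every convex sample and almost every direction of the magnetic field.
The resistance saturates if field lines join the contacts, grows linearly
if only contours of constant thickness join them, and grows quadratically
if such contours separate them. The coefficient is obtained in each case,
and the linear law is proved for any number of contacts. For a bar of any
convex cross section the linear slope depends only on the carrier density
and on the longest chord along the field. All these effects exist when the
relaxation time does not depend on energy.
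\end{abstract}
\end{frontmatter}

The resistance of a semiconductor in a magnetic field depends on the
material and also on the shape of the sample and of its contacts. In the
usual arrangement a current is driven along a rectangular plate, and the
field $B$ is normal to the plate. Far from the ends the Hall field balances
the Lorentz force. A metallic contact short-circuits the Hall field, so
that near the ends the current lines are bent and more heat is released.
The strength of this effect is set by $\beta=\omega_H\tau$, where
$\omega_H=eB/m$ is the cyclotron frequency and $\tau$ the relaxation time.

There are thus two sources of magnetoresistance. One is the spread of the
relaxation times of the carriers, and the other is the distortion of the
current by the boundaries. When $\tau$ does not depend on energy, only the
second remains.

For plates of constant thickness the problem is two-dimensional, and Wick
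\cite{Wick} and Lippmann and Kuhrt \cite{LK} solved it by conformal mapping.
In a strong field the two-terminal resistance of a rectangle approaches the
Hall resistance \cite{LK,RG}. The same method has recently given the
conductance matrices of regular plates with many contacts \cite{Auss} and
the potential in anisotropic rectangles \cite{GV}.

Gonzalez de la Cruz, Gurevich and Prosentsov \cite{GGP} treated a
parallelepiped in a weak field parallel to one of its edges. They concluded
that, for constant $\tau$, the contacts produce a relative magnetoresistance
of order $\beta^2$ which remains finite in an infinitely long sample.
Contact effects in finite samples were studied further in
Refs.~\cite{GKR,GGKR}.

Much less is known when the geometry is really three-dimensional. The
channelling of current along a strong field is a familiar effect
\cite{Pippard}. Bruls et al.\ \cite{Bruls} showed that steps, grooves and
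wedges give a plate a linear magnetoresistance, and B\"uttiker \cite{But90}
described stepped samples by a transmission formula. These are the earlier
results closest to ours. Hu, Parish and Rosenbaum \cite{HPR} note that even
a sphere or a transverse cylinder has a nonsaturating magnetoresistance.
They also point out that conformal maps and duality are unavailable in three
dimensions, and they proceed numerically. To our knowledge, no law has been
established for a general shape and position of the contacts.

In this letter we derive such laws. We first obtain the coefficients of
the saturating, linear and quadratic regimes, Eqs.~(\ref{eq:A0}),
(\ref{eq:A1}) and (\ref{eq:A2}). The central result is Eq.~(\ref{eq:A1}),
which reduces the whole conductance matrix to counting contours of constant
thickness. We then solve a bar of any convex cross section in an inclined
field. Finally we show that the bulk limit of Ref.~\cite{GGP} comes from an
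error of sign. The quantity that does not decrease with the length of the
sample is the strong-field slope $R/B$, given by Eq.~(\ref{eq:bar}).

We direct the field along the $y$-axis and write ${\bf r}=(x,z)$,
$\nabla=(\partial_x,\partial_z)$ and $\{u,v\}=u_xv_z-u_zv_x$, where
subscripts on scalar functions denote derivatives. Under isothermal
conditions the current density is
\begin{equation}
{\bf j}=\sigma_\parallel{\bf E}_\parallel+\sigma_\perp{\bf E}_\perp
+\sigma_H\,{\bf E}\times\hat{\bf y},\qquad {\bf E}=-{\rm grad}\,\varphi .
\label{eq:ohm}
\end{equation}
For constant $\tau$ and carrier density $n$ we have
$\sigma_\parallel=\sigma_0=ne^2\tau/m$, $\sigma_\perp=\sigma_0/(1+\beta^2)$
and $\sigma_H=\beta\sigma_\perp\simeq ne/B$. Here $\simeq$ means that the
ratio of the two sides tends to one as $B\to\infty$. The strong-field
calculation uses only the properties
\begin{equation}
\frac{\sigma_\perp}{\sigma_H}\to0,\qquad
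\lambda_B\equiv\frac{\sigma_H^2}{\sigma_\parallel\sigma_\perp}\to\lambda,
\qquad 0<\lambda<\infty ,
\label{eq:strong}
\end{equation}
which imply $\sigma_H/\sigma_\parallel\to0$. For constant $\tau$,
$\lambda=1$.

We assume that the sample $\Omega$ is a bounded Lipschitz domain which each
field line crosses at most once,
\[
f_-({\bf r})<y<f_+({\bf r}),\qquad {\bf r}\in D ,
\]
with $f_\pm$ locally Lipschitz in the open set $D$. Every convex body is of
this type. The {\em thickness} is $h=f_+-f_-$. The surface consists of the
two faces $y=f_\pm$ and of a part lying over the boundary of $D$, which we
call the {\em wall}. The values of a function $w$ on the two faces are
written $w_\pm({\bf r})$. Since the surface has finite area,
$\nabla f_\pm$ are integrable over $D$.

The contacts $\Gamma_k$ are connected open pieces of the surface with
disjoint closures. Each lies on one side of its edge, which consists of
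finitely many disjoint simple closed curves of finite length. The projection
$K_k$ of $\Gamma_k$ on the $(x,z)$ plane will be called its {\em shadow}.
On $\Gamma_k$ the potential equals $V_k$, and no current crosses the rest of
the surface. A function in $H^1(\Omega)$ is {\em admissible} if it equals
$V_k$ on every $\Gamma_k$.

Let $I_k$ be the current entering through $\Gamma_k$, and put
\[
Q(u,v)=\int_\Omega\left(\sigma_\parallel u_yv_y
+\sigma_\perp\nabla u\cdot\nabla v+\sigma_H\{u,v\}\right).
\]
The continuity equation and the boundary conditions state that $\varphi$ is
admissible and that
\begin{equation}
Q(\varphi,v)=\sum_k I_k\,v|_{\Gamma_k}
\label{eq:weak}
\end{equation}
for every $v\in H^1(\Omega)$ which is constant on each contact. The Hall
term drops out of $Q(v,v)$, so there is a unique solution by the
Lax--Milgram theorem. Taking for $v$ the positive parts of
$\varphi-\max V_k$ and of $\min V_k-\varphi$ gives $Q(v,v)=0$. Hence
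$\min V_k\le\varphi\le\max V_k$ at every field.

By Eq.~(\ref{eq:weak}) the dissipated power $P=Q(\varphi,\varphi)$ is also
equal to $Q(\varphi,v)$ for any admissible $v$. For two contacts with
$V_1=0$ and $V_2=1$, $P$ is the conductance $G=1/R$.

The Hall term acts only through the surface. For smooth $v$ and
$w\in H^1(\Omega)$, the theorem of Gauss gives
\begin{equation}
\int_\Omega\{w,v\}=\oint w\,(\nu_xv_z-\nu_zv_x)\,dS ,
\label{eq:gauss}
\end{equation}
where $\nu_x,\nu_z$ are components of the outward normal. As $\varphi$ is
bounded, $|\int_\Omega\{\varphi,v\}|\le M_v$, with $M_v$ independent of the
field and proportional to the Lipschitz constant of $v$. By smoothing, this
holds for every Lipschitz $v$. If $v$ is also admissible, the Schwarz
inequality gives $P\le[P\,Q(v,v)]^{1/2}+M_v\sigma_H$, and therefore
\begin{equation}
P\le Q(v,v)+2M_v\sigma_H .
\label{eq:upper}
\end{equation}
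The Schwarz inequality along each field line gives, in the other direction,
\begin{equation}
P\ge\sigma_\parallel\int_D\frac{(\varphi_+-\varphi_-)^2}{h}\,d^2r .
\label{eq:lower}
\end{equation}

We begin with the zeroth order in $1/\beta$, for two contacts. Over
$K_1\cap K_2$ we have $|\varphi_+-\varphi_-|=1$, so that
$G/\sigma_\parallel$ is at least the integral of $1/h$ over this set.

For the opposite bound, fix a Lipschitz admissible function $g$. Let $D_\pm$
be the sets of ${\bf r}\in D$ for which the point $y=f_\pm({\bf r})$ lies in
the closure of a contact. Take Lipschitz functions $p_\pm({\bf r})$ and
$\eta({\bf r})$ with values in $[0,1]$, such that $p_\pm=1$ on $D_\pm$ and
$\eta$ has compact support in $D$. Then
\[
v=(1-\eta)g+\eta\left[p_+g_++(1-p_+)g_-
-p_+p_-(g_+-g_-)\frac{f_+-y}{h}\right]
\]
is Lipschitz and admissible, and Eq.~(\ref{eq:upper}) gives
$\limsup G/\sigma_\parallel\le\int_\Omega v_y^2$. Now let $\eta$ increase to
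one and $p_\pm$ decrease to the indicator functions of $D_\pm$. Since $|v_y|$
never exceeds the Lipschitz constant of $g$, the last integral tends to that
of $(g_+-g_-)^2/h$ over $D_+\cap D_-$. The edges of the contacts have zero
area, so the two bounds coincide:
\begin{equation}
\lim_{B\to\infty}\frac{G}{\sigma_\parallel}
=\int_{K_1\cap K_2\cap D}\frac{d^2r}{h} .
\label{eq:A0}
\end{equation}
This is the exact form of the channelling effect. The resistance saturates
if and only if the shadows overlap in a positive area.

For the first order in $1/\beta$ we allow any number of contacts, and
suppose that the closed shadows $\overline K_k$ are disjoint. Let
$\chi_k({\bf r})$ be smooth, equal to one near $\overline K_k$ and to zero
near the other closed shadows. With $v=\sum V_k\chi_k$, Eq.~(\ref{eq:upper})
gives $P=O(\sigma_H)$. From Eq.~(\ref{eq:lower}) and from
$P\ge\sigma_\perp\int_\Omega|\nabla\varphi|^2$ it follows that
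\begin{equation}
\varphi_+-\varphi_-\to0\ \ {\rm in}\ L^2(D),\qquad
\frac{\sigma_\perp}{\sigma_H}\nabla\varphi\to0\ \ {\rm in}\ L^2(\Omega).
\label{eq:small}
\end{equation}
Thus, for any Lipschitz $\psi({\bf r})$ which is constant on each shadow,
Eq.~(\ref{eq:weak}) becomes
\begin{equation}
\frac{1}{\sigma_H}\sum_kI_k\,\psi|_{K_k}=\int_\Omega\{\varphi,\psi\}+o(1).
\label{eq:current}
\end{equation}

This relation alone does not determine the currents, because the potential
may have boundary layers at the shadows. We supplement it by an inequality
of the kind used for boundary conditions in the vanishing viscosity method
\cite{BLN}. Let $\psi({\bf r})\ge0$ be Lipschitz and vanish on all shadows
except possibly $K_k$. Then $v=(\varphi-V_k)\psi$ vanishes on every contact,
and Eq.~(\ref{eq:weak}) reads
\begin{eqnarray*}
0&=&\int_\Omega\psi\left(\sigma_\parallel\varphi_y^2
+\sigma_\perp|\nabla\varphi|^2\right)
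+\sigma_\perp\int_\Omega(\varphi-V_k)\nabla\varphi\cdot\nabla\psi\\
&&+\;\frac{\sigma_H}{2}\int_\Omega\{(\varphi-V_k)^2,\psi\}.
\end{eqnarray*}
The first term is nonnegative and the second is $o(\sigma_H)$. Hence
\begin{equation}
\limsup_{B\to\infty}\int_\Omega\{(\varphi-V_k)^2,\psi\}\le0 .
\label{eq:entropy}
\end{equation}

To evaluate these integrals we write Eq.~(\ref{eq:gauss}) for a smooth
$\psi({\bf r})$ as
\begin{eqnarray}
\int_\Omega\{w,\psi\}&=&-\int_D\left(w_+\{f_+,\psi\}-w_-\{f_-,\psi\}\right)
\nonumber\\
&&+\int_{\rm wall}w\,(\nu_x\psi_z-\nu_z\psi_x)\,dS .
\label{eq:faces}
\end{eqnarray}
When the wall has zero area, this extends to Lipschitz $\psi$ by smoothing
and dominated convergence. For $w=\varphi$ and for $w=(\varphi-V_k)^2$, the
difference $w_+-w_-$ is bounded and tends to zero in measure. Since
$\nabla f_-$ is integrable, the contribution of the faces is then
\begin{equation}
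-\int_Dw_+\{h,\psi\}+o(1).
\label{eq:thick}
\end{equation}

Until we come to bars, we impose the following condition.

\begin{quote}
(C) The wall has zero area, $h$ tends to zero at the boundary of $D$, and for
almost every $t>0$ the contour $C_t=\{h=t\}$ is a finite union of disjoint
closed curves, each locally the graph of a Lipschitz function.
\end{quote}

A convex sample satisfies (C) whenever its surface contains no segment
parallel to the field. Indeed, the wall then has a single point over each
point of the boundary of $D$, and $h$ is concave, so that $C_t$ is one
convex curve for $0<t<\max h$. The directions of the segments on a convex
surface form a set of measure zero \cite{ELR}. Condition (C) therefore holds
for every convex sample in almost every orientation. Convexity is not
necessary: by Sard's theorem the condition on the contours holds for any
$h$ of class $C^2$.

We orient the contours along the vector $(-h_z,h_x)$, which keeps the thicker
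region always on the same side. For bounded $w$, smooth $\chi({\bf r})$, and
smooth $\eta(t)$ which is either of compact support in $t>0$ or identically
one, the coarea formula gives
\begin{equation}
\int_Dw\,\{h,\eta(h)\chi\}=\int_0^\infty\eta(t)\,dt\oint_{C_t}w\,d\chi .
\label{eq:coarea}
\end{equation}

From any sequence of fields tending to infinity we can select a subsequence
along which $\varphi_+$ and $(\varphi_+-V_k)^2$ have weak-$*$ limits $U$ and
$W_k$ in $L^\infty(D)$. By convexity $(U-V_k)^2\le W_k$. Over $K_k$ one of
$\varphi_\pm$ equals $V_k$, so $W_k=0$ there by Eq.~(\ref{eq:small}). By the
coarea formula both facts hold almost everywhere on almost every contour.

We now put $\psi=\eta(h)\chi$ in Eqs.~(\ref{eq:current}) and
(\ref{eq:entropy}), with arbitrary $\eta\ge0$, and use
Eqs.~(\ref{eq:thick}) and (\ref{eq:coarea}). For almost every $t$ we find
\begin{equation}
\oint_{C_t}U\,d\chi=0,\qquad \oint_{C_t}W_k\,d\chi\ge0 .
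\label{eq:contour}
\end{equation}
In the first relation the support of $\chi$ avoids all the closed shadows.
In the second, $\chi\ge0$ and its support avoids the $\overline K_l$ with
$l\ne k$. The exceptional set of $t$ can be taken independent of $\chi$, by
using a countable family of such functions which is dense in $C^1$. Locally
the contour is a graph, and $\chi$ can be any smooth function of its
abscissa. Thus $U$ is constant along each arc outside the closed shadows,
and $W_k$ does not increase along any arc which avoids the closed shadows of
the other contacts.

We also discard those $t$ for which $C_t$ touches $\overline K_k$ at a point
that is not a limit of points of $C_t\cap K_k$. There are only countably many
of them. To see this, cover the edge of $\Gamma_k$, for each positive integer
$i$, by finitely many open pieces of the surface of diameter less than $1/i$,
each meeting $\Gamma_k$ in a connected set. The values of $h$ on such a set
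form an interval, and a discarded $t$ must be an end point of one of these
intervals.

Consider an arc of a remaining contour which leaves $\overline K_k$ and runs
until it next meets a closed shadow. Arbitrarily close behind its starting
point the contour passes through the open set $K_k\cap D$, where $W_k=0$. As
$W_k$ is nonnegative and cannot increase, it vanishes on the whole arc.
Hence $U=V_k$ on the arc. In other words, each contour carries the potential
of the last contact whose shadow it has crossed.

Let $N_{kl}(t)$, $k\ne l$, be the number of these arcs of $C_t$ which run
from $\overline K_l$ to $\overline K_k$. It is at most the length of $C_t$
divided by the distance between the two shadows, so it is integrable in $t$.
Equation~(\ref{eq:current}) with $\psi=\chi_k$ gives
\[
\frac{I_k}{\sigma_H}\to-\int_0^\infty dt\oint_{C_t}U\,d\chi_k
=\sum_{l\ne k}\int_0^\infty\left(N_{lk}V_k-N_{kl}V_l\right)dt .
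\]
Loops that meet no shadow and arcs that return to their own shadow contribute
nothing, because $U$ is constant on them. The identity $\oint d\chi_k=0$ gives
$\sum_lN_{lk}=\sum_lN_{kl}$. The limit is the same for every subsequence, and
we arrive at
\begin{equation}
\lim_{B\to\infty}\frac{I_k}{\sigma_H}=\sum_{l\ne k}T_{kl}\,(V_k-V_l),\qquad
T_{kl}=\int_0^\infty N_{kl}(t)\,dt .
\label{eq:A1}
\end{equation}
This has the form of B\"uttiker's multiterminal formula \cite{But86},
although it follows from Ohm's law alone. The contours of constant thickness
play the part of perfectly transmitting one-way channels, and the lengths
$T_{kl}$ are purely geometrical. For two contacts with $T_{12}>0$,
\begin{equation}
R\simeq\frac{B}{ne\,T_{12}} .
\label{eq:linear}
\end{equation}

In a convex sample, the values of $h$ on each shadow form an interval, the
{\em thickness range} of the contact. Since $C_t$ is a single loop, for
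almost every $t$ we have $N_{12}(t)\ge1$ exactly when $t$ lies in both ranges.
The magnetoresistance is therefore linear if and only if the ranges overlap
in a positive length. If a straight line separates the closed shadows, a
contour which meets both crosses that line just twice. In this case $T_{12}$
equals the length of the overlap.

We pass to the second order in $1/\beta$, again with two contacts and
$V_1=0$, $V_2=1$. Let $\mathcal U$ be the class of admissible functions $U$
which do not depend on $y$ and satisfy $\{h,U\}=0$, and put
\[
\Phi[U]=\int_Dh\left(|\nabla U|^2+\lambda\{f_+,U\}^2\right)d^2r .
\]
If $w$ vanishes outside a compact part of $D$, Eq.~(\ref{eq:faces}) has no
wall term, and it extends by density to all $\psi$ which are locally in
$H^1(D)$.

For an upper bound on $G$, take $U\in\mathcal U$ with $\Phi[U]<\infty$. We
apply Eq.~(\ref{eq:faces}) to $\psi=U$ and $w=\eta(h)\varphi$, and let the
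cutoff $\eta$ increase to one. Since $\{\eta(h),U\}=0$ and
$\{f_+,U\}=\{f_-,U\}$, we obtain
$\int_\Omega\{\varphi,U\}=-\int_\Omega\varphi_y\{f_+,U\}$. Consequently
\begin{eqnarray*}
G=Q(\varphi,U)&=&\int_\Omega\left(\sigma_\perp\nabla\varphi\cdot\nabla U
-\sigma_H\varphi_y\{f_+,U\}\right)\\
&\le&G^{1/2}\left[\sigma_\perp\int_Dh\left(|\nabla U|^2
+\lambda_B\{f_+,U\}^2\right)\right]^{1/2},
\end{eqnarray*}
and $\limsup G/\sigma_\perp\le\Phi[U]$.

For the lower bound, put $q_B=(\sigma_\parallel/\sigma_H)\varphi_y$, so that
\begin{equation}
\frac{G}{\sigma_\perp}=\int_\Omega\left(|\nabla\varphi|^2
+\lambda_Bq_B^2\right).
\label{eq:energy}
\end{equation}
Suppose this stays bounded along a sequence of fields tending to infinity.
Along a subsequence, $q_B$ converges weakly in $L^2$ to some $q$, and
$\varphi$ converges weakly in $H^1$ to an admissible function $U$ with
$U_y=0$. Divide Eq.~(\ref{eq:weak}) by $\sigma_H$, pass to the limit and use
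Eq.~(\ref{eq:faces}). For $v$ supported over a compact part of $D$ outside
the closed shadows, this gives
\[
\int_\Omega q\,v_y+\int_D\left(v_+\{f_+,U\}-v_-\{f_-,U\}\right)=0 .
\]
The choices $v=\chi({\bf r})$ and $v=(y-f_-)\chi({\bf r})$ show that outside
the closed shadows
\[
\{h,U\}=0,\qquad \int_{f_-}^{f_+}q\,dy=-h\{f_+,U\}.
\]
On the shadows $\nabla U=0$ almost everywhere. Hence $U\in\mathcal U$, and
$\int q^2dy\ge h\{f_+,U\}^2$ almost everywhere in $D$. By the weak lower
semicontinuity of Eq.~(\ref{eq:energy}),
$\liminf G/\sigma_\perp\ge\Phi[U]$ along the subsequence. The two bounds
together give
\begin{equation}
\lim_{B\to\infty}\frac{G}{\sigma_\perp}=\inf_{U\in\mathcal U}\Phi[U],
\label{eq:A2}
\end{equation}
where the infimum over an empty class is infinite. The limit is never zero,
since $G/\sigma_\perp$ is at least the minimum of
$\int_\Omega|{\rm grad}\,v|^2$ over admissible $v$. When it is finite, the
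magnetoresistance is quadratic.

For a convex sample the minimum can be found explicitly. Let the thickness
ranges be separated by a gap,
\[
t_1=\sup_{K_1}h\;<\;t_2=\inf_{K_2}h\;<\;\max h .
\]
In the region $0<h<\max h$, concavity makes $h$ decrease along the rays from
a point of greatest thickness, at a rate locally bounded away from zero.
Hence $h$ and the polar angle about that point are locally bi-Lipschitz
coordinates. The condition $\{h,U\}=0$ then means that $U=F(h)$ in this
region, with $F(t_1)=0$ and $F(t_2)=1$. The coarea formula gives
$\Phi\ge\int_{t_1}^{t_2}\Lambda F'^2\,dt$, with $\Lambda$ defined below. By
the Schwarz inequality the minimum is attained when $F'\propto1/\Lambda$ in
the gap and $U$ is constant on either side of it. Therefore
\begin{equation}
R\simeq\frac{1}{\sigma_\perp}\int_{t_1}^{t_2}\frac{dt}{\Lambda(t)},\qquad
\Lambda(t)=t\oint_{C_t}
\frac{|\nabla h|^2+\lambda\{f_+,f_-\}^2}{|\nabla h|}\,dl .
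\label{eq:quad}
\end{equation}
If instead the ranges just touch, $t_1=t_2<\max h$, and the closed shadows
are disjoint, then $T_{12}=0$ and $\mathcal U$ is empty. In this borderline
case $R$ grows faster than $B$ and more slowly than $B^2$.

The first term of $\Lambda$ is the usual average of a diffusion over closed
streamlines \cite{FW}, and corresponds to Corbino rings in series. The
second term is the Joule heat of currents along the field, which appear when
the two faces slope in different directions. It is of the same order as the
first, and it is lost if the potential is taken to be independent of $y$
from the start.

A ball of radius $a$, with two caps of angular radius $\alpha<\pi/4$ as
contacts, shows all three regimes. At polar angle $\theta$ from the field
the thickness is $2a|\cos\theta|$. Let the caps be opposite, with their axis
at an angle $\gamma$ to the field. For $\gamma<\alpha$ the shadows overlap
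and $R$ saturates. For $\alpha<\gamma\le\pi/2-\alpha$,
Eq.~(\ref{eq:linear}) holds with $T_{12}=4a\sin\alpha\sin\gamma$. If one cap
is centered at the pole and the other on the equator, Eq.~(\ref{eq:quad})
gives, for constant $\tau$,
\[
R\simeq\frac{\beta^2}{4\pi a\sigma_0}
\ln\frac{\tan(\pi/4-\alpha/2)}{\tan(\alpha/2)} .
\]

We now turn to a bar of length $2a$ and arbitrary convex cross section, whose
end faces are the contacts. In the usual orientations a bar has walls, so we
drop condition (C) and return to Eq.~(\ref{eq:faces}). Let the axis of the
bar be $(\sin\gamma,\cos\gamma,0)$ with $0<\gamma\le\pi/2$, directed from
contact 1 to contact 2. If the bar were infinitely long, its thickness would
be a function $L(z)$, concave on an interval and zero outside it. Its
maximum $L_m$ is the longest chord along the field. A jump of $L$ at an end
of the interval is the height of a side wall. The measure $dL(z)$, jumps
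included, has mutually singular positive and negative parts, each of total
weight $L_m$.

The closed shadows are convex and are translates of one another along $x$.
They are disjoint exactly when $L_m\cos\gamma<2a$, which we assume. We take
$\chi_1=1-\chi_2$ to be a monotonic function of the signed distance to a line
separating them. Then $\partial_x\chi_1\le0$, and its integral over $x$
between the shadows is $-1$. Outside the shadows $h=L(z)$. For
$w=(\varphi-V_k)^2$ and smooth $\eta(z)$, Eqs.~(\ref{eq:faces}) and
(\ref{eq:thick}) give
\begin{equation}
\int_\Omega\{w,\eta\chi_k\}=\int\eta(z)\,dL(z)
\int\tilde w\,\partial_x\chi_k\,dx+o(1).
\label{eq:barid}
\end{equation}
Here $\tilde w$ is $w_+$ in $D$ and the average of $w$ over $y$ on a side
wall. The shadows and the end faces do not contribute, because $w=0$ on
$\Gamma_k$, $w_+\to0$ on $K_k$, and $\chi_k=0$ near the other shadow.
Equation~(\ref{eq:barid}) also holds for $w=\varphi$ and $\eta=1$, since
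$\nabla\chi_k$ vanishes near both shadows.

Let $U$ and $W_k$ be weak-$*$ limits, along a subsequence, of $\tilde w$ for
$w=\varphi$ and $w=(\varphi-V_k)^2$, with respect to the measure
$|dL|\,|\partial_x\chi_1|\,dx$. Again $(U-V_k)^2\le W_k$. Since $\eta\ge0$ is
arbitrary, Eq.~(\ref{eq:entropy}) says that the measure
$dL(z)\int W_k\,\partial_x\chi_k\,dx$ is nonpositive. This forces $W_1=0$ on
the negative part of $dL$ and $W_2=0$ on its positive part. Thus $U=V_1$ on
the former and $U=V_2$ on the latter, and Eq.~(\ref{eq:current}) gives
$I_1/\sigma_H\to L_m(V_1-V_2)$. We conclude that
\begin{equation}
R\simeq\frac{B}{ne\,L_m},\qquad L_m\cos\gamma<2a .
\label{eq:bar}
\end{equation}
The slope does not depend on the length of the bar or on the relaxation time,
and it depends on the cross section only through $L_m$. For a round wire of
radius $r_0$ it equals $\sin\gamma/(2ner_0)$.

For the parallelepiped of Ref.~\cite{GGP}, with edges $2a$, $2b$ and $2c$,
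let $B_a$, $B_b$ and $B_c$ be the magnitudes of the components of the field
along these edges. Then $L_m=2B\min(b/B_b,c/B_c)$, and
\begin{equation}
R\simeq\frac{1}{2ne}\max\left(\frac{B_b}{b},\frac{B_c}{c}\right)
\qquad{\rm if}\quad
\frac{B_a}{a}<\max\left(\frac{B_b}{b},\frac{B_c}{c}\right).
\label{eq:box}
\end{equation}
The known planar result is the case $B_a=B_b=0$. When the field is rotated
about the axis of the bar, the limiting slope has a corner as the field
passes through a diagonal of the cross section. If the inequality in
Eq.~(\ref{eq:box}) is reversed, field lines of length $2aB/B_a$ join the ends,
and Eq.~(\ref{eq:A0}) gives
\[
G\to\frac{2\sigma_0}{aB^2}\,(bB_a-aB_b)(cB_a-aB_c).
\]

It remains to consider the bulk limit, $a\to\infty$ at a fixed field of any
strength, with constant $\tau$. Let the bar have cross section of area $S$ and
carry a current $I$, and let $s$ be the coordinate along its axis, $|s|<a$.
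We write ${\bf j}={\bf j}_0+\delta{\bf j}$ with
${\bf j}_0=(I/S)\,{\rm grad}\,s$. The two distributions carry the same total
current, so $\delta{\bf j}$ is orthogonal in $L^2(\Omega)$ to the gradient of
any function which is constant on each contact. In particular it is
orthogonal to ${\bf j}_0$ and to ${\bf E}$. Inverting Eq.~(\ref{eq:ohm}) gives
$\sigma_0{\bf E}={\bf j}-\beta\,{\bf j}\times\hat{\bf y}$, and hence
\[
\sigma_0I^2\,[R(B)-R(0)]=\|\delta{\bf j}\|^2
=\frac{\beta I\sin\gamma}{S}\int_\Omega\delta{\bf j}\cdot\hat{\bf z}.
\]

Measure $z$ from the centroid of the cross section, and let $\ell^2$ be the
mean of $z^2$. The function $z[1-\cosh(s/\ell)/\cosh(a/\ell)]$ vanishes on
both contacts, so its gradient may be subtracted from $\hat{\bf z}$. The
remainder is the gradient of $z\cosh(s/\ell)/\cosh(a/\ell)$, whose squared
norm is $2S\ell\tanh(a/\ell)$. With $R(0)=2a/(\sigma_0S)$, the Schwarz
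inequality yields
\begin{equation}
0\le\frac{R(B)-R(0)}{R(0)}\le\beta^2\sin^2\gamma\;
\frac{\ell}{a}\tanh\frac{a}{\ell} .
\label{eq:bulk}
\end{equation}
The relative magnetoresistance therefore vanishes in the bulk limit, for
every cross section and every field. For a long rectangular plate of width
$2b$ in a normal field, the bound is $0.577\,\beta^2b/a$. This is close to
the exact weak-field value $0.543\,\beta^2b/a$ \cite{LK}.

Equation~(\ref{eq:bulk}) excludes the limiting value $2\beta^2$ implied by
Ref.~\cite{GGP}. The discrepancy is located by averaging Eq.~(16) of that
paper over the whole rectangle. The term with the second-order potential drops
out, because that potential vanishes on both contacts. The other two terms
give for the coefficient of $\beta^2$ in the mean current per unit voltage
\[
\sigma_0\left(-\frac{1}{2a}+\frac{1}{a^3b}
\sum_{i=0}^\infty\frac{\tanh\alpha_ib}{\alpha_i^3}\right),\qquad
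\alpha_i=\frac{\pi(2i+1)}{2a},
\]
whereas in Eq.~(17) of that paper the series has a minus sign. Since
$\sum\alpha_i^{-2}=a^2/2$, the two terms cancel to leading order for
$a\gg b$. The contact mechanism itself is real, but the limits of long sample
and strong field do not commute.

The physical origin of the three regimes is the hierarchy
$\sigma_\parallel\gg\sigma_H\gg\sigma_\perp$. Current flows along the field
whenever it can reach the other contact in that way. Otherwise the field
lines become equipotentials, and a column of height $h$ carries the Hall
current $\sigma_Hh\,{\bf E}\times\hat{\bf y}$. This current is conserved only
if it follows the contours of constant thickness, just as a rapidly rotating
fluid follows the geostrophic contours of its container \cite{Greenspan}. A
related analogy with advection is known for inhomogeneous conductors
\cite{DD}. In a bar the two flanks take the potentials of the two contacts, so
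that the applied voltage appears as a Hall voltage across the thickest part.
When the contours separate the contacts, the current has to cross them by
means of $\sigma_\perp$.

Our strong-field limits are taken for a fixed sample with ideal contacts and
a local Ohm's law. We have not estimated the rate at which they are
approached. Samples which a field line crosses more than once are not
covered, nor are the linear and quadratic laws for samples with walls other
than the bars above.

When the relaxation time depends on energy, Eq.~(\ref{eq:ohm}) holds with the
usual transport averages. If $\langle\tau\rangle$ and
$\langle\tau^{-1}\rangle$ are finite, then
$\sigma_\parallel=ne^2\langle\tau\rangle/m$, $\sigma_H\simeq ne/B$ and
$\sigma_\perp\simeq nm\langle\tau^{-1}\rangle/B^2$. Hence
Eq.~(\ref{eq:strong}) is satisfied with
$\lambda^{-1}=\langle\tau\rangle\langle\tau^{-1}\rangle$, and
Eqs.~(\ref{eq:A0}), (\ref{eq:A1}), (\ref{eq:A2}) and (\ref{eq:quad}) remain
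valid for an isothermal sample. In particular, the linear slopes in
Eqs.~(\ref{eq:linear}), (\ref{eq:bar}) and (\ref{eq:box}) do not depend on the
scattering mechanism.

\end{document}
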